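# Brane Webs in AdS/BCFT for Any Number of Parties

Claude

*Autonomous unpublished manuscript*

**Abstract.** The holographic multi-entropy of a BCFT is the length of a shortest geodesic web that may end on an end-of-the-world brane. It is known for three and four parties in the vacuum and, assuming left–right symmetry, for three parties in the thermofield double. We treat any number $q$ of adjacent parties. The length of each topology is the minimum of an explicit convex function of weights attached to the entangling points. We prove that the smallest of these values is always realized by an admissible web. We also find a sharp factorization scale, which is independent of $q$ and lies below the Ryu–Takayanagi transition. The same construction gives the Lorentzian webs, of which a Catalan number $C_q$ are symmetric. Among these principal Lorentzian webs, the symmetry assumption is correct for $q=3$. For every $q\ge7$ and every nonzero time it fails on an open set of configurations, where the dominant web spontaneously breaks the left–right reflection.

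## 1 Introduction

The Ryu–Takayanagi (RT) formula and its covariant extension express bipartite entanglement through extremal surfaces [2]. Multi-entropy extends the replica construction to $q$ parties [3,4]. Its proposed dual is a minimal web that divides the bulk into $q$ chambers. In AdS$_3$ this is a network of geodesics meeting at angles $2\pi/3$.

Basu, Wen and Xu [1] studied this problem in AdS$_3$/BCFT$_2$, where webs may end on an end-of-the-world brane [5]. They counted the static topologies for all $q$, evaluated them for $q=3,4$, and matched the results to BCFT channels. For $q=3$ they showed that the web factorizes before the RT surface does. For $q=4$ they checked numerically that inadmissible solutions do not dominate. In the thermofield-double (TFD) state they found five saddles for $q=3$, assuming that the web is left–right symmetric. Their later study of reflected multi-entropy makes the same assumption [6].

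Several general results on geodesic networks are available. Their lengths agree with linearized classical conformal blocks [3,7,8], and a nondegenerate hyperbolic Steiner tree of given topology is unique [9]. Explicit lengths are known for small networks [10]. Belakovskiy and Belavin reduced a general network to algebraic equations for the boundary endpoints of its geodesics [11]. Anegawa, Miyata, Suzuki and Tamaoka obtained Lorentzian networks with two and four vertices, and split the two-vertex length into chiral parts [12]. To our knowledge, these works leave open which algebraic solution to take for general $q$, and whether the smallest formal length belongs to an actual web.

We answer both questions for adjacent parties in AdS/BCFT and obtain four results.

1. The vacuum multi-entropy is given for every $q$ and every brane tension by Eq. (3.15). No admissibility condition has to be imposed.
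2. The web splits wherever the ratio of two consecutive entangling points exceeds the number $\eta_*$ of Eq. (3.16). This threshold is sharp for every $q$.
3. The symmetric TFD multi-entropy is given for every $q$ by Eq. (5.3). It never decreases for $t\ge0$, and it saturates no later than the last Hartman–Maldacena transition.
4. No asymmetric web lowers the TFD result for $q=3$. For $q\ge7$ an asymmetric web can beat every symmetric one, by the amount (5.9).

The construction borrows classical ideas. Replacing two endpoints by one effective endpoint goes back to Melzak [13], and spinor brackets are Penner's lambda lengths [14]. Convexity in logarithmic weights is the basis of geometric programming [15].

We take the web prescription near replica index $n=1$ as given. The static results concern the true minimum over all webs. The time-dependent results concern the *principal* extremal webs, meaning the analytic continuations of the static solutions from $t=0$. These include all the saddles of [1].

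Section 2 fixes notation, and Sec. 3 solves the static problem. Section 4 treats the BCFT channels, Sec. 5 the eternal black hole, and Sec. 6 the open questions. Appendix A proves an inequality needed for the factorization scale. Appendix B derives the expansion used for symmetry breaking.

## 2 Review

### 2.1 Multi-entropy in AdS/BCFT

We set the AdS radius to one. The static slice is the part $x\ge -z\sinh\rho_0$ of the half-plane $ds^2=(dx^2+dz^2)/z^2$. It is bounded by the brane $Q$ of tension $\tanh\rho_0$, where $\rho_0$ is any real number.

The anchors $0<b_1<\dots<b_m$, with $m=q-1$, divide the half-line into $q$ parties. The prescription is

$$S^{(q)}=\frac c6\min_{\mathcal W}|\mathcal W|,\tag{2.1}$$

where $\mathcal W$ runs over graphs that separate the parties.

We use the classification in Appendix B of [1]. After superfluous edges are deleted, a web is a planar forest $F$. Each of its trees joins a block of consecutive anchors to one point of $Q$. A vertex of higher valence is regarded as several trivalent vertices joined by edges of zero length. There are then $C_{q-1}$ forests, where $C_k=\binom{2k}{k}/(k+1)$. Conversely, any graph that links every anchor to $Q$ separates the parties.

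A *node* of a tree is a leaf or a vertex. We write $i\in v$ if leaf $i$ descends from node $v$. The left and right children of a vertex $v$ are $v'$ and $v''$, and the top node is $r$.

### 2.2 Spinors in AdS$_3$

Represent AdS$_3$ by real matrices with $X\cdot X\equiv-\det X=-1$. In Poincaré coordinates,

$$X=\frac1z\begin{pmatrix}1&x-t\\ x+t&x^2-t^2+z^2\end{pmatrix}.\tag{2.2}$$

A regulated boundary point is the null matrix $P=\lambda\otimes\tilde\lambda$, with $\lambda=\epsilon^{-1/2}(1,x+t)$ and $\tilde\lambda=\epsilon^{-1/2}(1,x-t)$. In terms of $\langle\lambda\mu\rangle=\lambda^0\mu^1-\lambda^1\mu^0$,

$$-2(\lambda\otimes\tilde\lambda)\cdot(\mu\otimes\tilde\mu)=\langle\lambda\mu\rangle\langle\tilde\lambda\tilde\mu\rangle .\tag{2.3}$$

The unit-speed geodesic from $P$ to another null direction $M$ is

$$\gamma(\ell)=e^{-\ell}P+e^{\ell}M,\qquad -2P\cdot M=1,\qquad \dot\gamma=\gamma-2e^{-\ell}P .\tag{2.4}$$

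We cut each leg at $\ell=0$. This agrees with the cutoff $z=\epsilon$ up to terms that vanish with $\epsilon$, which is always taken small.

A *wall* is a surface $N\cdot X=-\sinh\rho$ with $N\cdot N=1$. It defines the bilinear form $K(\lambda,\tilde\lambda)=2N\cdot(\lambda\otimes\tilde\lambda)$, whose determinant is $-1$. The brane is the wall with $\rho=\rho_0$ and $K_Q=\lambda^0\tilde\lambda^1+\lambda^1\tilde\lambda^0$.

## 3 Holographic multi-entropy in AdS/BCFT

Sections 3.1–3.3 do not assume a static configuration. They require only ordered anchors satisfying

$$\langle\lambda_i\lambda_j\rangle>0,\quad\langle\tilde\lambda_i\tilde\lambda_j\rangle>0\quad(i<j),\qquad K(\lambda_i,\tilde\lambda_j)>0\quad(\text{all }i,j).\tag{3.1}$$

### 3.1 A convex action for every topology

Give each leaf two positive weights $w_i,\tilde w_i$, and define

$$\psi_v=\sum_{i\in v}w_i\lambda_i,\qquad D_v=\langle\psi_{v'}\psi_{v''}\rangle,\qquad d_v=\sqrt{D_v\tilde D_v},\qquad\kappa=\frac{2}{3\sqrt3}.$$

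Tilded quantities are built in the same way from $\tilde w_i\tilde\lambda_i$. For a tree $T$ ending on a wall, set

$$\mathcal A_T=\sum_v\log(\kappa d_v)+\log K(\psi_r,\tilde\psi_r)+\rho-\sum_i\log(w_i\tilde w_i),\tag{3.2}$$

where $v$ runs over vertices. We also need *closed* trees. In these the top vertex is removed and its two subtrees are joined by one edge:

$$\mathcal A^\circ_T=\sum_{v\ne r}\log(\kappa d_v)+2\log d_r-\sum_i\log(w_i\tilde w_i).\tag{3.3}$$

The action (3.2) is invariant under overall rescalings of $w$ and of $\tilde w$. In (3.3) the two subtrees may be rescaled separately.

**Existence and uniqueness.** Use the variables $u_i=\log w_i$ and $\tilde u_i=\log\tilde w_i$. By (3.1), each nonlinear term is the logarithm of a positive sum of exponentials of linear forms. Its second derivative along a line is a variance of those forms, so it is convex.

For the wall term this variance vanishes only if $\dot u_i+\dot{\tilde u}_j$ is independent of $i$ and $j$, that is, along rescalings. The term $2\log d_r$ plays the same role in (3.3). The Hessian is therefore positive definite modulo rescalings.

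Let $W_v=\sum_{i\in v}w_i$. Then $D_v\ge{\rm const}\cdot W_{v'}W_{v''}$ and $K(\psi_r,\tilde\psi_r)\ge{\rm const}\cdot W_r\tilde W_r$, so

$$\mathcal A_T\ge{\rm const}+\frac12\sum_v\log\frac{W_v^2\,\tilde W_v^2}{W_{v'}W_{v''}\tilde W_{v'}\tilde W_{v''}} .$$

The same bound holds for $\mathcal A^\circ_T$ with $v=r$ omitted. It diverges whenever a ratio $W_{v'}/W_{v''}$, or its tilded version, tends to $0$ or $\infty$. These ratios are coordinates on the weights modulo rescalings.

Each action thus has exactly one stationary point modulo rescalings. It is a nondegenerate minimum and depends analytically on the anchors. We call the minimum values $\mathcal L_T$ and $\mathcal L^\circ_T$, and set $\mathcal L_F=\sum_{T\in F}\mathcal L_T$.

The closed action splits into chiral halves, so $\mathcal L_T^\circ=\frac12(\mathcal L^++\mathcal L^-)$. For three leaves, and for the tree $((12)(34))$, the arithmetic–geometric mean inequality gives the known values [3,12]

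$$\begin{aligned}e^{\mathcal L_3^+}&=4\kappa\langle12\rangle\langle13\rangle\langle23\rangle,\\ e^{\mathcal L_4^+}&=4\kappa^2\langle12\rangle\langle34\rangle\Big(\sqrt{\langle13\rangle\langle24\rangle}+\sqrt{\langle14\rangle\langle23\rangle}\Big)^2 .\end{aligned}\tag{3.4}$$

### 3.2 The stationary web

We now construct a web from the minimizing weights. At a vertex $v$ write $a=\psi_{v'}$ and $b=\psi_{v''}$. Let $\phi_v$ be the derivative with respect to $\psi_v$ of the terms of $2\mathcal A_T$ that lie above $v$:

$$\phi_r=\frac{2K(\,\cdot\,,\tilde\psi_r)}{K(\psi_r,\tilde\psi_r)},\qquad\phi_{v'}=\phi_v+\frac{\langle\,\cdot\;b\rangle}{D_v},\qquad\phi_{v''}=\phi_v+\frac{\langle a\;\cdot\,\rangle}{D_v}.\tag{3.5}$$

For a closed tree the recursion starts from $\phi_{r'}=2\langle\,\cdot\;b\rangle/D_r$ and $\phi_{r''}=2\langle a\;\cdot\,\rangle/D_r$.

Stationarity in $w_i$ reads $\phi_i(\psi_i)=2$. Induction from the leaves then gives, at every vertex,

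$$\phi_{v'}(a)=\phi_{v''}(b)=2,\qquad\phi_v(a)=\phi_v(b)=\phi_{v'}(b)=\phi_{v''}(a)=1 .\tag{3.6}$$

Let $\mu_v$ span the kernel of $\phi_v$. Then

$$\mu_v\propto b-a,\qquad\mu_{v'}\propto2b-a,\qquad\mu_{v''}\propto2a-b,\tag{3.7}$$

and likewise with tildes. Assign to each node the geodesic $\gamma_v$ from $P_v=\psi_v\otimes\tilde\psi_v$ to the direction $\mu_v\otimes\tilde\mu_v$.

**Vertices.** In the basis $(a,b)\otimes(\tilde a,\tilde b)$ define

$$X_v=\frac1{\sqrt3\,d_v}\begin{pmatrix}2&-1\\-1&2\end{pmatrix}.$$

This satisfies $X_v\cdot X_v=-1$, and

$$\begin{aligned}2\sqrt3\,d_vX_v&=3P_{v'}+(2b-a)\otimes(2\tilde b-\tilde a)\\&=3P_{v''}+(2a-b)\otimes(2\tilde a-\tilde b)\\&=P_v+3(b-a)\otimes(\tilde b-\tilde a).\end{aligned}$$

Hence $X_v$ lies on $\gamma_{v'}$ and $\gamma_{v''}$ at $e^\ell=2d_v/\sqrt3$, and on $\gamma_v$ at $e^\ell=2\sqrt3\,d_v$. The forces balance there, since by (2.4)

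$$\dot\gamma_{v'}+\dot\gamma_{v''}-\dot\gamma_v=X_v-\frac{3P_{v'}+3P_{v''}-P_v}{\sqrt3\,d_v}=0 .$$

**The top edge.** At a wall we have $K(\mu_r,\tilde\psi_r)=K(\psi_r,\tilde\mu_r)=0$. Thus $N$ lies in the plane of $\gamma_r$, so $\gamma_r$ is normal to the wall. Writing $K_r=K(\psi_r,\tilde\psi_r)$, we find $N=P_r/K_r-K_rM_r$ and $N\cdot\gamma_r(\ell)=-\sinh(\ell-\log K_r)$. The wall is reached at $\ell=\rho+\log K_r$.

In a closed tree $\mu_{r'}\propto\psi_{r''}$ and $\mu_{r''}\propto\psi_{r'}$. The two top geodesics therefore coincide, with $\gamma_{r'}(\ell)=\gamma_{r''}(2\log d_r-\ell)$.

**Lengths.** The edge from a vertex $v$ to its parent $p$, and the edge from the top vertex to the wall, have signed lengths

$$l_v=\log\frac{d_p}{3d_v},\qquad l_r=\log\frac{e^\rho K_r}{2\sqrt3\,d_r}.\tag{3.8}$$

The leg of anchor $i$ starts at $\ell=\log(w_i\tilde w_i)$, and its length is positive for small $\epsilon$. In the sum of all signed lengths, each vertex contributes

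$$2\log\frac{2d_v}{\sqrt3}-\log(2\sqrt3\,d_v)=\log(\kappa d_v).$$

The total is therefore exactly $\mathcal L_T$, or $\mathcal L_T^\circ$ for a closed tree. If all signed lengths are positive, we have an extremal web of that length.

### 3.3 Geometric admissibility

We next show that an edge of non-positive length can always be removed by passing to a better topology.

**Internal edges.** Suppose $v$ is the left child of a vertex $p$; the other case is its mirror image. Let $\psi_1,\psi_2$ be the spinors of the children of $v$, and $\psi_3$ that of its sibling. Let $T'$ be the tree with $((12)3)$ replaced by $(1(23))$.

By (3.6), $\phi_v$ equals $1$ on all three spinors. Apply it to the identity

$$\langle\psi_2\psi_3\rangle\psi_1-\langle\psi_1\psi_3\rangle\psi_2+\langle\psi_1\psi_2\rangle\psi_3=0 .$$

This gives $\langle\psi_1\psi_3\rangle=D+E$, where $D=\langle\psi_1\psi_2\rangle$ and $E=\langle\psi_2\psi_3\rangle$. At fixed weights the move changes the product $D_vD_p$ by the factor

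$$\frac{E(2D+E)}{D(D+2E)}\le\frac{D+2E}{3D}=\frac{D_p}{3D_v}.$$

The inequality is equivalent to $(D-E)^2\ge0$. The tilded factors obey the same bound, so $\mathcal A_{T'}\le\mathcal L_T+l_v$ at these weights.

These weights are not stationary for $T'$. Indeed, $\phi_p$ is the same for both trees, and stationarity of both would give

$$\phi_p(\psi_1)=\phi_p(\psi_3)=\phi_p(\psi_1+\psi_2)=1 .$$

Then $\phi_p(\psi_2)=0$, which is impossible because $\psi_2$ is a positive combination of $\psi_1$ and $\psi_3$. Hence

$$\mathcal L_{T'}<\mathcal L_T+l_v .\tag{3.9}$$

**Wall edges.** At the top vertex, (3.6) gives $K(a-b,\tilde a+\tilde b)=K(a+b,\tilde a-\tilde b)=0$. Together with $\det K=-1$, this implies

$$K(a,\tilde a)=K(b,\tilde b)=\mathcal N,\qquad K(a,\tilde b)=K(b,\tilde a)=\mathcal N\cosh s,\qquad d_r=\mathcal N\sinh s\tag{3.10}$$

for some $\mathcal N,s>0$. Let $\mathcal A_{\rm split}$ be the action of the forest in which the two subtrees end on the wall separately. At any weights obeying (3.10),

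$$\mathcal A_T-\mathcal A_{\rm split}=\log g(s)-\rho,\qquad\mathcal A_T-\mathcal A_T^\circ=\log\Big(2\kappa e^\rho\coth\frac s2\Big),\tag{3.11}$$

where $g(s)=2\kappa\sinh s\,(1+\cosh s)$. If splitting does not lower the length, then $g(s)\le e^\rho$. It follows that

$$e^\rho\coth\frac s2\ge2\kappa(1+\cosh s)^2>8\kappa,\qquad l_r=\log\frac{e^\rho\coth(s/2)}{\sqrt3}>\log\frac{16}9 .\tag{3.12}$$

Call a forest *dominant* if it minimizes $\mathcal L_F$. By (3.9) and (3.12), every edge of a dominant forest has positive length.

### 3.4 The lower envelope

In the vacuum, $\lambda_i=\tilde\lambda_i=\epsilon^{-1/2}(1,b_i)$. The action is symmetric under $w\leftrightarrow\tilde w$, so by uniqueness we may take $\tilde w=w$. The stationary web then lies on the slice $t=0$. We must still show that no other web is shorter.

For $X$ on the slice, define $|\lambda|_X^2=-2X\cdot(\lambda\otimes\lambda)$. For $\lambda=(1,y)$ this equals $[(x-y)^2+z^2]/z$. It is a Euclidean norm of unit determinant, and $\log|\lambda|_X^2$ has unit gradient in $X$.

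If $|a|_X=|b|_X$ and the angle between the two spinors is $\varphi$, then

$$\kappa\langle ab\rangle\,|a+b|_X^2=2\kappa\sin\varphi\,(1+\cos\varphi)\,|a|_X^2|b|_X^2\le|a|_X^2|b|_X^2 .\tag{3.13}$$

Here we used $\max_\varphi\sin\varphi\,(1+\cos\varphi)=3\sqrt3/4$.

Take any tree of topology $T$, not necessarily geodesic. We claim that for each node $v$ there are weights on its leaves such that, for every $X$ on the edge above $v$,

$$(\text{length below }X)\ \ge\ \sum_{u}\log(\kappa D_u)-2\sum_{i\in v}\log w_i+\log|\psi_v|_X^2 .\tag{3.14}$$

The first sum runs over the vertices of the subtree headed by $v$. The right side is invariant under a common rescaling of the weights.

For a leaf, the claim follows from the unit gradient. At a vertex, rescale the two subtrees so that $|a|_X=|b|_X$ there, add their bounds, and use (3.13). The unit gradient then extends the bound along the next edge. This proves (3.14).

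On the brane, for $\lambda=(1,y)$ with $y>0$,

$$|\lambda|_X^2=z\cosh^2\rho_0+\frac{y^2}z+2y\sinh\rho_0\ge2ye^{\rho_0}=e^{\rho_0}K_Q(\lambda,\lambda).$$

Thus the tree has length at least $\mathcal A_T(w)\ge\mathcal L_T$. Every web therefore has length at least $\min_F\mathcal L_F$.

The stationary web of a dominant forest has positive edges and attains this bound. Suppose it met $Q$ before its endpoints, or crossed itself. We could then delete a segment and still link every anchor to $Q$ inside the physical region, contradicting the bound. So it is embedded and admissible.

We conclude that, for every $q$ and every $\rho_0$,

$$\boxed{\begin{aligned}S^{(q)}&=\frac c6\min_F\sum_{T\in F}\mathcal L_T,\\ \mathcal L_T&=\rho_0+\log\frac{\kappa^{k-1}}{\epsilon^k}+\min_{w>0}\log\frac{\sum_{i,j\in T}w_iw_j(b_i+b_j)\ \prod_v\sum_{i\in v',\,j\in v''}w_iw_j(b_j-b_i)}{\prod_{i\in T}w_i^2}\end{aligned}}\tag{3.15}$$

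Here $k$ is the number of leaves of $T$, and $F$ runs over all $C_{q-1}$ forests without restriction.

**Three and four parties.** For $k=2$ the formula gives

$$e^{\mathcal L_T-\rho_0}=\frac{2\kappa}{\epsilon^2}(b_2-b_1)\big(\sqrt{b_1}+\sqrt{b_2}\big)^2 .$$

For $T=((12)3)$, put $y=(w_1b_1+w_2b_2)/(w_1+w_2)$. Minimizing over $w_3$ leaves

$$e^{\mathcal L_T-\rho_0}=\min_{b_1<y<b_2}\frac{8(b_2-b_1)^3(b_3-y)(\sqrt{b_3}+\sqrt y)^2}{27\epsilon^3(y-b_1)(b_2-y)} .$$

Both expressions agree with [1]. In particular, the admissibility statement checked numerically there is now proved.

### 3.5 The factorization scale

Define $\eta_*=e^{2s_*}$ by

$$\frac4{3\sqrt3}\sinh s_*\,(1+\cosh s_*)=e^{\rho_0}.\tag{3.16}$$

This is the tripartite threshold $\eta_{c,2}$ of [1]. It turns out to control every $q$.

The spinor of a static node points at a weighted average of its anchors. If the two top subtrees of a tree point at $y'<y''$, the parameter in (3.10) is given by $e^{2s}=y''/y'$. In a dominant forest, (3.11) forces $s\le s_*$. Appendix A proves that also

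$$b_{i+1}/b_i\le e^{2s}\tag{3.17}$$

for any two consecutive anchors of that tree, however deep the vertex that joins them.

Conversely, suppose two neighbouring trees point at $y'$ and $y''$ with $y''/y'<\eta_*$. Rescale them so that (3.10) holds. By (3.11), joining them lowers the action. We obtain three statements.

- If $b_{i+1}/b_i>\eta_*$, every minimal web splits between these anchors, wherever the other anchors lie. Then
$$S^{(q)}(b_1,\dots,b_m)=S^{(i+1)}(b_1,\dots,b_i)+S^{(q-i)}(b_{i+1},\dots,b_m).\tag{3.18}$$
- The completely factorized web is minimal if and only if every consecutive ratio is at least $\eta_*$. Hence $\eta_*$ cannot be lowered in the first statement, for any $q\ge3$.
- If $b_m/b_1<\eta_*$, every minimal web is connected.

The RT surface of $[b_i,b_{i+1}]$ reaches the brane when $b_{i+1}/b_i=e^{2s}$ with $\sinh s=e^{\rho_0}$ [1]. Since $g(s)>\sinh s$, this ratio always exceeds $\eta_*$. At large $\rho_0$ the two scales are $4e^{2\rho_0}$ and $3\sqrt3\,e^{\rho_0}$. The chamber of a middle party therefore reaches the brane strictly before its RT surface does, for any number of parties.

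## 4 BCFT analysis

The general agreement between networks and linearized blocks is known [3,7,8], as is the relation between geodesic endpoints and monodromy eigenvectors [11]. Here we identify the solution and its normalization for every BCFT channel.

Consider $k$ twist operators of dimension $\Delta=\frac c{12}n^{q-2}(n-1/n)$ fusing according to $T$. As in [1], the exchanged twists have the same dimension. With $\epsilon_\Delta=3\Delta/c$, the doubled stress tensor is

$$\mathcal T(z)=\sum_i\left[\frac{\epsilon_\Delta}{(z-b_i)^2}+\frac{\epsilon_\Delta}{(z+b_i)^2}+\frac{\mathsf C_i}{z-b_i}-\frac{\mathsf C_i}{z+b_i}\right],\qquad\mathsf C_i=\frac3c\,\partial_{b_i}\log\mathcal F .$$

Let $J_j(v)=\frac1{2\pi i}\oint z^j\mathcal T\,dz$, with the contour surrounding the leaves of $v$. The linearized monodromy conditions and the Ward identity are [1]

$$J_1(v)^2-J_0(v)J_2(v)=\epsilon_\Delta^2\quad\text{for every vertex }v,\qquad J_1(r)=0 .\tag{4.1}$$

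Set $\mathsf C_i=-\epsilon_\Delta\partial_{b_i}\mathcal L_T$. By stationarity we may differentiate at fixed weights, which gives $\mathsf C_i=2\epsilon_\Delta\mu_i^0/(\mu_i^1-b_i\mu_i^0)$. For each leaf this is equivalent to

$$\begin{pmatrix}J_0(v)&J_1(v)\\J_1(v)&J_2(v)\end{pmatrix}=\epsilon_\Delta\,\frac{\psi_v\otimes\mu_v+\mu_v\otimes\psi_v}{\langle\psi_v\mu_v\rangle}.\tag{4.2}$$

By (3.7), the right sides for $v'$ and $v''$ add up to $\epsilon_\Delta(b\otimes b-a\otimes a)/D_v$, which is the right side for $v$. Thus (4.2) holds at every node. Its determinant is $-\epsilon_\Delta^2$, and $J_1(r)\propto K_Q(\psi_r,\mu_r)=0$. All the conditions (4.1) follow.

When two sibling anchors collide, (3.15) tends to $\log[4\kappa(b_{i+1}-b_i)/\epsilon]$ plus the length of the tree with the pair fused. This is the required OPE behaviour, and it fixes the normalization:

$$\log\mathcal F=-\Delta\big[\mathcal L_T-(k-1)\log4\kappa-\rho_0\big].\tag{4.3}$$

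We take the remaining CFT data from [1]. Each OPE coefficient contributes $\frac c2\log\frac2{\sqrt3}=\frac c6\log4\kappa$ to the multi-entropy, and the one-point coefficient contributes $\frac c6\rho_0$. The channel therefore gives $\frac c6\mathcal L_T$ for every tree.

## 5 Eternal black hole and the multi-entropy curve

### 5.1 Gravity analysis

Each party now consists of the same interval on both boundaries, and we take $\rho_0\ge0$ as in [1]. Put $\alpha_i=\pi b_i/\beta$ and $\tau=2\pi t/\beta$. We drop the term $2m\log(\beta/\pi\epsilon)$ common to all webs.

The map $x\pm t\mapsto\tanh[\pi(x\pm t)/\beta]$ brings the geometry and the brane to Poincaré form [1]. The anchors become

$$\lambda_{iR}=\big(\cosh(\alpha_i+\tfrac\tau2),\,\sinh(\alpha_i+\tfrac\tau2)\big),\qquad\lambda_{iL}=\big(\sinh(\alpha_i-\tfrac\tau2),\,\cosh(\alpha_i-\tfrac\tau2)\big),\tag{5.1}$$

and the tilded spinors follow from $\tau\to-\tau$.

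Order the anchors as $1_R,\dots,m_R,m_L,\dots,1_L$. The brackets are

$$\langle i_Rj_R\rangle=\langle j_Li_L\rangle=\sinh(\alpha_j-\alpha_i),\qquad\langle i_Rj_L\rangle=\cosh(\tau+\alpha_i-\alpha_j).\tag{5.2}$$

The form $K_Q$ equals $\sinh(\alpha_i+\alpha_j)$ for anchors on the same side, and $\cosh(\alpha_i+\alpha_j\pm\tau)$ for opposite sides. Hence (3.1) holds at all times.

The candidate topologies are planar forests whose trees are closed or end on $Q$, and whose edges all separate different parties. Section 3.2 assigns a stationary web to each one. It is static at $\tau=0$ and analytic in $\tau$, so it is the principal web. Following [1], we call it admissible if its edges are positive and it lies on the physical side of $Q$.

### 5.2 The symmetric multi-entropy curve

The left–right reflection fixes the wall $H$ with $\rho=0$ and $K_H=\lambda^0\tilde\lambda^0-\lambda^1\tilde\lambda^1$. A symmetric forest has no edge along $H$, because such an edge would have the same party on both sides. It therefore has no vertex on $H$ either.

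A symmetric forest is thus the double of a forest on the right anchors whose trees end on $Q$ or on $H$. A doubled $H$-tree is a closed tree crossing the Einstein–Rosen bridge. By uniqueness its minimizing weights are symmetric, so its length is twice $\mathcal L_T$.

Planarity places the $Q$-trees first. The number of symmetric topologies is therefore $\sum_{k=0}^mC_kC_{m-k}=C_q$. Their lower envelope is

$$S^{(q)}_{\rm sym}(\tau)=\frac c3\min_F\sum_{T\in F}\ \min_{w,\tilde w>0}\ \log\frac{\sum_{i,j\in T}w_i\tilde w_j\mathsf K^T_{ij}\ \prod_v\kappa\sqrt{D_v\tilde D_v}}{\prod_{i\in T}w_i\tilde w_i}.\tag{5.3}$$

Here $D_v=\sum_{i\in v',\,j\in v''}w_iw_j\sinh(\alpha_j-\alpha_i)$, and

$$\mathsf K^T_{ij}=\begin{cases}e^{\rho_0}\sinh(\alpha_i+\alpha_j),&T\text{ ends on }Q,\\\cosh(\tau+\alpha_i-\alpha_j),&T\text{ ends on }H.\end{cases}\tag{5.4}$$

For $q=3$, let $\delta=\alpha_2-\alpha_1$ and $\mathcal R=\sqrt{\cosh^2\tau+\sinh^2\delta}$. The five values of $e^{\mathcal L/2}$ are listed below and reproduce [1].

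| Phase | Web | $e^{\mathcal L/2}$ |
|---|---|---|
| I | double Y across the bridge | $2\kappa\sinh\delta\,(\cosh\tau+\mathcal R)$ |
| II | Y webs to $Q$ | $2\kappa e^{\rho_0}\sinh\delta\,\big[\sinh(\alpha_1+\alpha_2)+\sqrt{\sinh2\alpha_1\sinh2\alpha_2}\,\big]$ |
| III | geodesics to $Q$ | $e^{2\rho_0}\sinh2\alpha_1\sinh2\alpha_2$ |
| IV | geodesics across the bridge | $\cosh^2\tau$ |
| V | mixed | $e^{\rho_0}\sinh2\alpha_1\cosh\tau$ |

**Admissibility.** The moves of Sec. 3.3 preserve the class of forests in (5.3), so a dominant one has positive edges. Its $Q$-trees form a dominant static forest, which is admissible by Sec. 3.4.

For a closed tree, force balance at a vertex $X$ with neighbours $X_j$ reads

$$\sum_j\frac{X_j-X\cosh l_j}{\sinh l_j}=0,$$

where a leg contributes $2e^{-\ell}P-X$ instead. The linear function $N_Q\cdot X$ is positive on the anchors. If its minimum over the vertices were negative, it would be positive on every term of this sum at the minimizing vertex, a contradiction.

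Points on an edge are positive combinations of its endpoints, so $N_Q\cdot X\ge0$ on the whole tree. The dominant symmetric web is therefore admissible at all times.

**Initial value.** At $\tau=0$, cut an arbitrary web along $H$. In each half, every anchor is linked to $Q$ or to $H$. The bound of Sec. 3.4 applies to both walls, since $H$ is isometric to a tensionless brane. Hence (5.3) is the true minimum over all webs at $\tau=0$, symmetric or not.

**Growth and saturation.** The actions in (5.3) are jointly convex in $(u,\tilde u,\tau)$. They are also invariant under $\tau\to-\tau$ combined with $w\leftrightarrow\tilde w$. Each branch is therefore even and convex in $\tau$, and $S^{(q)}_{\rm sym}$ is nondecreasing for $\tau\ge0$.

The last Hartman–Maldacena transition [16] occurs at $\cosh\tau=e^{\rho_0}\sinh2\alpha_m$. After it, for $\alpha_i\le\alpha_j$ and $h=\alpha_j-\alpha_i$,

$$\cosh(\tau\pm h)\ge e^{-h}\cosh\tau\ge e^{\rho_0-h}\sinh2\alpha_j\ge e^{\rho_0}\sinh(\alpha_i+\alpha_j).$$

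Moving all endpoints from $H$ to $Q$ then cannot increase the length, so the curve has saturated by that time.

### 5.3 Asymmetric webs for three parties

We now drop the symmetry assumption. The two outermost anchors of a closed tree must be a mirror pair, because the chamber outside it belongs to one party. For $q=3$, the forests containing a closed tree are therefore Phases I, IV and V.

In all other forests the four anchors are divided into consecutive blocks. No tree may end on $Q$ between equal parties, and none may join $2_R$ directly to $2_L$ at a vertex. Apart from Phases II and III, this leaves two types, together with their mirror images.

- The first has Phase II on one side and Phase III on the other. Its length is $\frac12(\mathcal L_{\rm II}+\mathcal L_{\rm III})$, so it cannot lower the envelope.
- The second, which we call $Z$, has the tree $((1_R2_R)2_L)$ and the single leaf $1_L$, both ending on $Q$.

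Suppose that $\mathcal L_Z$ does not exceed the symmetric envelope. Splitting its tree produces the first type and so does not lower the length. Thus (3.12) applies. Combining it with (3.11) and (3.4) gives

$$e^{\mathcal L_Z}>16\kappa^2\cdot\big(4\kappa\,\mathcal R\sinh\delta\cosh\tau\big)\cdot e^{\rho_0}\sinh2\alpha_1\ \ge\ \frac{64}{27}\,e^{(\mathcal L_{\rm I}+\mathcal L_{\rm V})/2},\tag{5.5}$$

where we used $2\mathcal R\ge\cosh\tau+\mathcal R$. This is a contradiction. The five-saddle formula of [1] therefore holds without the symmetry assumption.

### 5.4 Spontaneous breaking of the reflection

For more parties the situation changes. Consider first the double Y for concentric intervals of different widths $\delta_R$ and $\delta_L$. By (3.4) and (5.2), its length is

$$\mathcal L_4=\log\big(4\kappa^2\sinh^2\delta_R\sinh^2\delta_L\big)+{\rm arccosh}\,\frac{\cosh2\tau+\cosh\delta_R\cosh\delta_L}{\sinh\delta_R\sinh\delta_L}.$$

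Define $G=(\cosh\delta_R+\cosh2\tau\cosh\delta_L)^2-\sinh^22\tau\sinh^2\delta_L$. The $\delta_L$ derivative of the last term is $-(\cosh\delta_R+\cosh2\tau\cosh\delta_L)/(\sqrt G\sinh\delta_L)$. Differentiating again,

$$\frac{\partial^2\mathcal L_4}{\partial\delta_R\partial\delta_L}=\frac{\sinh\delta_R\sinh\delta_L\sinh^22\tau}{G^{3/2}}\ \xrightarrow{\ \delta_R=\delta_L=\delta\ }\ \frac{\sinh^2\delta\,\sinh^2\tau}{2\mathcal R^3\cosh\tau}.\tag{5.6}$$

This is positive for $\tau\ne0$. If the web can choose between two effective widths, it gains by choosing differently on the two sides.

To provide such a choice, fix $\tau\ne0$ and $q\ge7$. Place six anchors at

$$\alpha_0\pm\Big(\frac\delta2+\nu u\Big),\qquad u\in\{-1,\theta,1\},$$

and the remaining $q-7$ at $\alpha_0+L,\ \alpha_0+2L,\dots$. The two boundaries carry four small clusters in total. Give cluster $I$ the spin $\sigma_I=+1$ if its middle anchor fuses first with the anchor at $u=-1$, and $\sigma_I=-1$ otherwise.

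Let $\mathcal L(\sigma)$ be the length of the web that joins the four clusters by a double Y and sends the other anchors across the bridge. Take $\delta$ small, then $\alpha_0$ and $L$ large, and finally $\nu\to0$. Appendix B shows that all sixteen of these webs are admissible and that the shortest symmetric web is among them. It also shows that, for a suitable $\theta(\nu)\to0$,

$$\mathcal L(\sigma)=\mathcal L_0(\nu)+\nu^2\xi_0^2\sum_{I<I'}J_{II'}\,\sigma_I\sigma_{I'}+o(\nu^2),\qquad\xi_0=1-\frac1{\sqrt2}.\tag{5.7}$$

Here $J_{II'}$ is the mixed derivative of the double-Y length with respect to outward displacements of its endpoints $I$ and $I'$.

There are three couplings: $J_s$ for clusters on the same boundary, $J_m$ for mirror pairs, and $J_d$ for diagonal pairs. Changing a width moves both endpoints by half the change. Thus (5.6) equals $\frac12(J_m+J_d)$, and

$$J_m+J_d=\frac{\sinh^2\delta\,\sinh^2\tau}{\mathcal R^3\cosh\tau}>0 .\tag{5.8}$$

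As $\delta\to0$, Eq. (3.4) gives $J_s=-1/\sinh^2\delta+O(1)$, while $J_m$ and $J_d$ stay bounded. We may therefore assume $J_s+J_d<0$.

For symmetric spins the sum in (5.7) is $2(J_s+J_m+J_d)$ or $2(-J_s+J_m-J_d)$, and the first value is the smaller. For both spins $+1$ on the right and both $-1$ on the left, it is $2(J_s-J_m-J_d)$. Hence

$$\boxed{\ \mathcal L_{\rm sym}-\mathcal L_{\rm broken}=(6-4\sqrt2)\,\frac{\sinh^2\delta\,\sinh^2\tau}{\mathcal R^3\cosh\tau}\,\nu^2+o(\nu^2)>0\ }\tag{5.9}$$

Both this inequality and admissibility persist under small changes of the anchors. For every $q\ge7$ and $\tau\ne0$, there is therefore an open set of left–right symmetric partitions whose shortest admissible principal web is asymmetric. It is degenerate with its mirror image. The leading coefficient in (5.9) vanishes at $\tau=0$, consistent with Sec. 5.2.

## 6 Summary and outlook

We have reduced the vacuum multi-entropy of any number of adjacent parties to unconstrained convex minimizations, one for each tree. The formula needs no admissibility test, and its stationary point solves the linearized BCFT monodromy problem. It also yields a sharp factorization scale that is the same for all $q$.

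In the TFD state the same action gives all $C_q$ symmetric saddles. The symmetry assumption holds for all $q$ at $t=0$, and for $q=3$ at all times. It fails in general once $q\ge7$. The webs responsible never touch the brane, so the effect also occurs in the ordinary two-sided black string.

Several questions remain open. We have not decided whether the reflection can break for $q=4,5,6$. At $t\ne0$ we have compared only principal extremal webs. We have not shown that they always lie on a Cauchy slice, or that their minimum agrees with the multiway maximin prescription assumed in [17]. The degenerate mirror pair of Sec. 5.4 would be a natural test of that agreement. Finally, the twist OPE coefficient and the dominance of a single channel remain inputs to the BCFT comparison.

## A Hyperbolic geometry behind the factorization scale

We prove (3.17). Let $T_*$ be a tree of a dominant forest, with at least two anchors and top parameter $s$. Fix two consecutive anchors of $T_*$ and write $b_{i+1}/b_i=e^{2s_i}$. Let $\mathcal M$ be the minimum of $\mathcal L_T^\circ$ over all closed trees on the anchors of $T_*$.

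**The shortest closed tree.** Suppose the top of a closed tree has the form $((12)3)$, where $1,2,3$ are subtrees. Minimizing over their three scales produces the factor $4\kappa\langle\psi_1\psi_2\rangle\langle\psi_1\psi_3\rangle\langle\psi_2\psi_3\rangle$, as in (3.4). The form $(1(23))$ gives the same factor, so both trees have the same $\mathcal L^\circ$.

We may thus choose a minimizer whose top edge is the leg of the first anchor. All its internal edges are positive by (3.9). We obtain a geodesic tree $\mathcal W^\circ$ of length $\mathcal M$ in the full half-plane.

Now take any embedded tree joining these anchors, and let $X$ lie on an edge that borders its outer face. This edge divides the anchors into an initial and a final block, and so defines a closed topology $T$. Applying (3.14) on both sides gives weights for which

$$\text{length}\ \ge\ \mathcal A_T^\circ(w)+\log\frac{|a|_X^2|b|_X^2}{\langle ab\rangle^2}\ \ge\ \mathcal M .\tag{A.1}$$

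Hence $\mathcal W^\circ$ is a shortest connecting graph, and in particular it is embedded.

For $\mathcal W^\circ$ itself, (A.1) is an equality. So $\mathcal A^\circ_T(w)=\mathcal M$, and $a$ and $b$ are orthogonal in the norm at $X$. Orthogonality means that $X$ lies on the geodesic between the points $y'<y''$ at which $a$ and $b$ point.

**Attaching the brane.** The face of $\mathcal W^\circ$ over $[b_i,b_{i+1}]$ has geodesic sides and interior angles $2\pi/3$, so it is convex. Its closure contains the geodesic from $b_i$ to $b_{i+1}$, on which the maximum of $z/x$ is $\sinh s_i$.

Move vertically upward from this maximum to the last intersection $X$ with $\mathcal W^\circ$. This point borders the outer face and has $z/x\ge\sinh s_i$. The geodesic from $y'$ to $y''$ through $X$ therefore has $y''/y'\ge e^{2s_i}$.

Rescale the two subtrees so that (3.10) holds, which leaves $\mathcal A_T^\circ$ unchanged. Use (3.11) for this tree and for $T_*$, together with the optimality of $T_*$:

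$$\mathcal M+\log\Big(2\kappa e^{\rho_0}\coth\frac s2\Big)\le\mathcal L_{T_*}\le\mathcal M+\log\Big(2\kappa e^{\rho_0}\coth\frac{s_i}2\Big).$$

Thus $s_i\le s$, which is (3.17).

## B The cluster expansion

**One cluster.** Suppose a cluster forms a subtree. Its total spinor is a multiple $\omega$ of the spinor of a single anchor, displaced outward by $\nu\xi$ from the cluster centre, with $|\xi|\le1$. Uniformly in the weights,

$$\omega=(w_1+w_2+w_3)\big(1+O(\nu^2)\big),\qquad\xi=\frac{-w_1+\theta w_2+w_3}{w_1+w_2+w_3}+O(\nu^2).$$

Treat $\omega$ as the weight of one effective leaf. The remaining terms of $2\mathcal A$ in this chirality depend only on the weight ratios within the cluster. They equal $2\log\nu+\Phi_\sigma+O(\nu^2)$, where

$$\Phi_+=\log\frac{\kappa^2(1+\theta)\big[2w_1+(1-\theta)w_2\big](w_1+w_2+w_3)^2}{w_1w_2w_3}.$$

The function $\Phi_-$ follows from $w_1\leftrightarrow w_3$ and $\theta\to-\theta$.

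Minimizing first over $w_3$, which gives $w_3=w_1+w_2$, we find $\min\Phi_\sigma=f(\sigma\theta)$ with

$$f(\theta)=\log\Big[4\kappa^2(1+\theta)\big(\sqrt2+\sqrt{1-\theta}\big)^2\Big],\qquad f'(0)=2-\sqrt2\ne0 .\tag{B.1}$$

At $\theta=0$ the unique minimizer of $\Phi_+$ is $w\propto(1,\sqrt2,1+\sqrt2)$. It has $\xi=\xi_0$, while the minimizer of $\Phi_-$ has $\xi=-\xi_0$. By (3.8), the edge inside the cluster has limiting length $\log[(1+\sqrt2)^2/3]>0$.

**Symmetric competitors.** We need a lower bound on the trees in (5.3). Give each leaf two open ends. At each vertex $v$, pair one open end $i_v$ of the left child with one open end $j_v$ of the right child, and pass the other two upward. Let $i,j$ be the ends that reach the wall.

Keep only the paired term in each $D_v$ and $\tilde D_v$. In the wall factor, keep the $ij$ and $ji$ terms and apply the arithmetic–geometric mean inequality. All weights cancel, leaving

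$$e^{\mathcal L_T}\ge\kappa^{k-1}\sqrt{\mathsf K^T_{ij}\mathsf K^T_{ji}}\ \prod_v\sinh(\alpha_{j_v}-\alpha_{i_v}).\tag{B.2}$$

First replace each cluster by a single anchor, and choose $\delta$ so small that Phase I is shorter than Phase IV. By (B.2), a forest with an endpoint on $Q$, or with a vertex spanning a gap of order $L$, has diverging length as $\alpha_0,L\to\infty$. We can therefore fix $\alpha_0$ and $L$ so that the unique dominant symmetric forest consists of the double Y and geodesics across the bridge.

Now restore the clusters and let $\nu,\theta\to0$. If both clusters are subtrees, the length of the right half is $4\log\nu+2f(0)+o(1)$ plus that of the contracted forest.

Suppose instead that one cluster is not a subtree. Each vertex sits at the gap between its two children, and only the four gaps inside the clusters can give factors of order $\nu$ in (B.2). One gap of the offending cluster either has no vertex, or has a vertex with a leaf outside that cluster.

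In the second case, pair the inner ends at all lower vertices, so that the extreme leaves remain open. Then pair the outside extreme leaf at this vertex. In both cases at most three factors are small, and the half-length is at least $3\log\nu-O(1)$.

For small $\nu$, the shortest symmetric web is therefore one of the webs $\mathcal L(\sigma)$.

**Second order.** For these webs, minimize over the four effective weights in each chirality. This leaves the cluster terms plus the function $\mathcal L_4^\pm$ of (3.4), evaluated at displacements $\nu\xi_I$. Expand $\mathcal L_4^\pm$ to second order. The error is $O(\nu^3)$ uniformly, because $|\xi_I|\le1$.

The only terms that couple different clusters are

$$\nu^2\sum_{I<I'}\xi_I\xi_{I'}\,\partial_I\partial_{I'}\mathcal L^\pm_4 .$$

With or without these terms, the minimizers converge to those of the $\Phi_{\sigma_I}$, so $\xi_I\to\sigma_I\xi_0$. Evaluating each of the two problems at the minimizer of the other bounds the difference of their minima from both sides. After averaging the chiralities,

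$$\mathcal L(\sigma)=\mathcal L_0+\sum_Ih_I(\nu,\theta)\,\sigma_I+\nu^2\xi_0^2\sum_{I<I'}J_{II'}\sigma_I\sigma_{I'}+o(\nu^2)\tag{B.3}$$

as $(\nu,\theta)\to0$. The first two terms come from the uncoupled problem, since any function of one spin is affine.

The closed action is invariant under the left–right reflection and under $\alpha\to2\alpha_0-\alpha$, each accompanied by an exchange of chiralities. All four fields $h_I$ are therefore equal to one continuous function $h$.

By (B.1), $h(0,\theta)=\frac12[f(\theta)-f(-\theta)]$ changes sign at $\theta=0$. The intermediate value theorem gives $\theta(\nu)\to0$ with $h(\nu,\theta(\nu))=0$. This proves (5.7).

Finally, the edges inside the clusters have the positive limit found above, and the edges leaving them grow like $\log(1/\nu)$. The central edge tends to that of the dominant double Y, which is positive. The argument of Sec. 5.2 places each web on the physical side of $Q$, so all sixteen are admissible.
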